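\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}

\title{Symmetric square $L$-values and the span of Cohen's cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F67; Secondary 11F11, 11L05, 41A50}
\keywords{Symmetric square $L$-functions, periods, Chebyshev systems, Kloosterman sums, large sieve}

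\begin{document}

\begin{abstract}
Cohen's cusp forms of weight $k$ represent the critical values of symmetric square $L$-functions at level one. It is not known whether they span the space of cusp forms. We prove that, on average over $k$, they span more than $69\%$ of it. We also bound the rank of arbitrary subfamilies: any $k^{1/8}$ of the forms are linearly independent in every large weight, and families of size $o(k)$ have asymptotically full rank in almost all weights. The proofs combine interpolation by Chebyshev systems of negative powers with a mean square estimate for the Petersson formula at square indices.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $k\ge16$ be even, let $S_k$ be the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$, and put $d_k=\dim S_k=k/12+O(1)$. Denote by $H_k$ the set of normalized Hecke eigenforms $f(z)=\sum_{n\ge1}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz}$ in $S_k$. The symmetric square $L$-function of $f\in H_k$ is
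\[
L(\Sym^2f,s)=\zeta(2s)\sum_{n\ge1}\frac{\lambda_f(n^2)}{n^s},\qquad \Re s>1.
\]
For $r$ in the set $\mathcal R_k=\{3,5,\ldots,k-3\}$, Cohen \cite[Theorem~6.2]{Cohen} constructed the cusp form
\[
C_{k,r}(z)=\sum_{m\ge1}\Bigl(\sum_{t^2\le4m}p_{k,r}(t,m)H(r,4m-t^2)\Bigr)e^{2\pi imz}\in S_k.
\]
Here $p_{k,r}(t,m)$ is the coefficient of $x^{k-r-1}$ in $(1-tx+mx^2)^{-r}$, and the rational numbers $H(r,\cdot)$ are Cohen's generalized class numbers. Zagier \cite[Theorem~2]{Zagier} proved that
\begin{equation}\label{eq:zagier}
\langle f,C_{k,r}\rangle=-\frac{(r+k-2)!\,(k-2)!}{(k-r-1)!\,4^{r+k-2}\pi^{2r+k-1}}\,L(\Sym^2f,r)\qquad(f\in H_k).
\end{equation}
Linear relations among Cohen's forms therefore correspond to linear relations among critical values that hold for all eigenforms of weight $k$. There are about $6d_k$ of these forms. It is an open problem to decide whether they span $S_k$, and which of their subfamilies are linearly independent.

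For the standard $L$-function, the corresponding kernels span $S_k$ by the Eichler--Shimura theorem \cite{KZ}. Fukuhara \cite{Fukuhara} selected an explicit basis among them, and Lam \cite{Lam} treated arbitrary selections by means of positive Mellin determinants. These arguments use the expression of the $L$-value as an integral of $f$ along a geodesic, which has no counterpart for the symmetric square. In that case, Ni and Xue \cite{NX} estimated Fourier coefficients to show that any fixed number of Cohen's forms are independent in large weight. For $k\ge e^{12}$ they obtained up to $\frac14\log k$ independent forms, subject to $r\ge k/2$. Ni \cite{Ni} obtained spanning families of a different kind, by allowing quadratic twists.

In this paper we reach the order of magnitude of $d_k$, with an explicit constant, on average over the weight. We do not prove that the forms span $S_k$.

For $R\subseteq\mathcal R_k$, write
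\[
\rho_k(R)=\dim\Span_\C\{C_{k,r}:r\in R\},\qquad \rho_k=\rho_k(\mathcal R_k).
\]
All sums over $k$ are restricted to even integers, and densities are taken among even integers. The letter $p$ denotes a prime, $\tau$ is the divisor function, and $\omega(c)$ is the number of distinct prime factors of $c$.

\begin{theorem}\label{thm:main}
Let
\[
\kappa=\prod_p\Bigl(1+\frac{p-1}{p(p+1)^2}\Bigr).
\]
Then
\[
\liminf_{K\to\infty}\ \frac2K\sum_{16\le k\le K}\frac{\rho_k}{d_k}\ \ge\ \frac1{\kappa+\pi/12}\ >\ 0.697.
\]
\end{theorem}

Since $\rho_k\le d_k$, Cohen's forms span more than half of $S_k$ for a set of weights of lower density at least $0.39$.

The second result concerns prescribed subfamilies. The largest loss of rank among families of at most $q$ forms is
\[
D_k(q)=\max\{|R|-\rho_k(R):R\subseteq\mathcal R_k,\ |R|\le q\}.
\]

\begin{theorem}\label{thm:sub}
The following assertions hold.
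\begin{enumerate}
\item For every sufficiently large $k$, we have $D_k(q)=0$ whenever $q\le k^{1/8}$.
\item For all sufficiently large integers $K$ and all $q\ge1$,
\[
\frac1K\sum_{K<k\le2K}D_k(q)\ll q\Bigl(\frac qK\Bigr)^{1/3}+\log K,
\]
with an absolute implied constant.
\end{enumerate}
\end{theorem}

Thus, if $q=o(K)$, then $D_k(q)=o(q)$ for almost all $k\in(K,2K]$. The exceptional weights do not depend on the selected critical points. Taking $q$ to be a small multiple of $K$, we also see that for each $\varepsilon>0$ there is $c_\varepsilon>0$ such that $\rho_k\ge c_\varepsilon d_k$ outside a set of weights of upper density at most $\varepsilon$.

The two terms in $\kappa+\pi/12$ have separate origins. Suitable combinations of the functions $n^{-r}$, $r\in\mathcal R_k$, isolate each integer $n\le(1/\pi-\varepsilon)k$ with an exponentially small error. This reduces the problem to the Gram matrix of about $k/\pi$ vectors $(\lambda_f(n^2))_{f\in H_k}$. The constant $\kappa$ measures the mean square distance of this matrix from the identity. The Petersson formula makes that distance negligible only for $n$ up to a multiple of $\sqrt k$. In our range, each entry involves on the order of $k$ Kloosterman sums. Averaging over the weight separates distant moduli, and Katz's equidistribution theorem separates neighboring ones.

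Section~\ref{sec:cheb} contains the interpolation estimates. Sections~\ref{sec:bessel} and~\ref{sec:kloos} treat the Bessel functions and the Kloosterman sums. In Section~\ref{sec:app} we prove the two theorems and record a consequence for rational spans of critical values.

\section{Chebyshev systems of negative powers}\label{sec:cheb}

For a finite set $R$ of odd integers $r\ge3$, let $\Phi(R)$ be the real span of the functions $t\mapsto t^{-r}$, $r\in R$, on $(0,\infty)$. These functions form a Chebyshev system \cite{KS}, so an element of $\Phi(R)$ can be prescribed freely at $|R|$ points. We need bounds for the interpolating functions at the remaining integers.

\subsection{The complete family of exponents}

The first lemma rests on the classical fact that Chebyshev expansions resolve a sine wave with $\pi$ terms per wavelength; see \cite{GO}.

\begin{lemma}\label{lem:isolate}
Fix $0<\alpha<1/\pi$. There is $\theta>0$ such that, for every large even $k$ and every integer $1\le n\le\alpha k$, some $\phi_n\in\Phi(\mathcal R_k)$ satisfies
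\[
\phi_n(m)=\ind_{\{m=n\}}+O_\alpha(e^{-\theta k}m^{-2})\qquad(m=1,2,\ldots).
\]
\end{lemma}

\begin{proof}
Choose $\sigma>0$ with $\pi\alpha\sinh\sigma<\sigma$. Expand $\sin(\pi nx)=\sum_{\nu\text{ odd}}a_\nu T_\nu(x)$ in Chebyshev polynomials. The $a_\nu$ are the cosine coefficients of $y\mapsto\sin(\pi n\cos y)$. Moving the path of integration to $\Im y=\sigma$ gives
\[
|a_\nu|\le2\exp(\pi n\sinh\sigma-\nu\sigma).
\]
Put $P_0=\sum_{\nu\le k-3}a_\nu T_\nu$ and $P(x)=P_0(x)-P_0(1)x$. On $[-1,1]$ we have $|T_\nu|\le1$ and $|T_\nu''|\le\nu^4$. Hence $P(x)-\sin(\pi nx)$ has second derivative $O(e^{-\theta k})$ on this interval, for some $\theta=\theta(\alpha)>0$. It also vanishes at $\pm1$. Two integrations by parts now give
\[
\int_{-1}^1P(x)\sin(\pi mx)\,dx=\ind_{\{m=n\}}+O(e^{-\theta k}m^{-2}).
\]
On the other hand, $P$ is odd, has degree at most $k-3$, and vanishes at $1$. Repeated integration by parts shows that the same integral equals
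\[
2(-1)^{m+1}\sum_{i=1}^{(k-4)/2}\frac{(-1)^iP^{(2i)}(1)}{(\pi m)^{2i+1}}.
\]
Its product with $(-1)^{m+n}$ is therefore the value at $m$ of an element of $\Phi(\mathcal R_k)$.
\end{proof}

\subsection{Arbitrary families of exponents}

For extrapolation beyond the last node, positivity of Schur polynomials reduces the general case to that of consecutive exponents.

\begin{lemma}\label{lem:schur}
Let $r_0=\min R$, and let $(n_l)$ be a family of $|R|$ distinct positive numbers. Let $\phi_i\in\Phi(R)$ satisfy $\phi_i(n_l)=\ind_{\{l=i\}}$. Then
\[
|\phi_i(t)|\le\Bigl(\frac{n_i}t\Bigr)^{r_0}\prod_{l\ne i}\frac{n_i^2}{|n_l^2-n_i^2|}\qquad(t\ge\max_ln_l).
\]
\end{lemma}

\begin{proof}
Put $x=t^{-2}$ and $x_l=n_l^{-2}$. The determinant $\det(x_l^{(r-r_0)/2})_{l,r}$ is the product of the Vandermonde determinant and a Schur polynomial $s$, which is nonzero and has nonnegative coefficients. By Cramer's rule,
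\[
\phi_i(t)=\Bigl(\frac{n_i}t\Bigr)^{r_0}\,
\frac{s(\ldots,x_{i-1},x,x_{i+1},\ldots)}{s(\ldots,x_{i-1},x_i,x_{i+1},\ldots)}\,
\prod_{l\ne i}\frac{x-x_l}{x_i-x_l}.
\]
Since $0<x\le x_l$ for all $l$, the quotient of Schur polynomials is at most one and $|x-x_l|\le x_l$.
\end{proof}

\begin{proposition}\label{prop:tail}
Let $|R|=q$, let $0\le j<q$ be an integer, and let $N\ge48q^2/(j+1)$ be an integer. There is a subspace $\Phi'\subseteq\Phi(R)$ of dimension $q-j$ on which restriction to $\{1,\ldots,N\}$ is injective, and such that
\[
|\phi(m)|\ll q^74^{-j}m^{-3}\max_{n\in\{1,\ldots,N\}}|\phi(n)|\qquad(\phi\in\Phi',\ m>N).
\]
\end{proposition}

\begin{proof}
Let $\Phi'$ correspond to the $q-j$ largest exponents in $R$. All of them are at least $2j+3$. Put $Q=4q^2$, and for $j<l\le q$ set
\[
n_l=\lceil Q/l\rceil,\qquad t_l=Q/n_l.
\]
Then $l-\frac14\le t_l\le l$. The nodes $n_l$ are thus distinct, and $n_l\le2Q/l\le N$. This proves injectivity. Moreover, $|t_l-t_i|\ge|l-i|-\frac14$ and $t_l+t_i\ge l+i-\frac12$. Because
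\[
\prod_{d\le q}\Bigl(1-\frac1{4d}\Bigr)^{-2}\prod_{d\le2q}\Bigl(1-\frac1{2d}\Bigr)^{-1}\ll q,
\]
we obtain
\begin{align*}
\prod_{\substack{j<l\le q\\l\ne i}}\frac{n_i^2}{|n_l^2-n_i^2|}
&=\prod_{\substack{j<l\le q\\l\ne i}}\frac{t_l^2}{|t_l^2-t_i^2|}
\ll q\prod_{\substack{j<l\le q\\l\ne i}}\frac{l^2}{|l^2-i^2|}\\
&=q\,\frac{2\,q!^2}{(q-i)!\,(q+i)!}\prod_{l\le j}\frac{i^2-l^2}{l^2}
\le\frac{2q\,i^{2j}}{j!^2}.
\end{align*}
Apply Lemma~\ref{lem:schur} and the inequality $j!\ge((j+1)/e)^j$. For $m>N\ge12Q/(j+1)$ they give
\[
|\phi_i(m)|\ll q\Bigl(\frac{2Q}{im}\Bigr)^3\Bigl(\frac{2eQ}{(j+1)m}\Bigr)^{2j}\ll q^74^{-j}(im)^{-3}.
\]
The assertion follows from $\phi=\sum_i\phi(n_i)\phi_i$.
\end{proof}

\section{Bessel functions of varying order}\label{sec:bessel}

From now on, $K$ is a large integer and $\ell$ runs over odd integers. For $\nu\ge1$, put $\psi_\nu=\sqrt{2\nu}\,J_\nu$. The functions $\psi_\nu$ with $\nu$ of a fixed parity are orthonormal in $L^2((0,\infty),dx/x)$. For this fact and the other Bessel identities below, see \cite{Watson}.

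\subsection{A large sieve inequality}

Averages over the weight in the Petersson formula are classical; see, for example, \cite{DI,JS}. We need a form that is uniform near the turning point $x=\ell$. We obtain it by applying Gallagher's method \cite{Gallagher} to the energy of the Bessel equation.

\begin{lemma}\label{lem:sieve}
For $X>0$ and every finitely supported real sequence $(a_c)_{c\ge1}$,
\begin{equation}\label{eq:sieve}
\sum_{3\le\ell\le3K}\Bigl(\sum_c\frac{a_c}{\sqrt c}\,\psi_\ell(X/c)\Bigr)^2\ll\Bigl(1+\frac{K^2}X\Bigr)\sum_ca_c^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:point}
\sum_{3\le\ell\le3K}\psi_\ell(x)^2\ll K^2/x\qquad(x>0).
\end{equation}
\end{lemma}

\begin{proof}
Let $(b_\ell)_{3\le\ell\le3K}$ be a real unit vector, and set
\[
Y(x)=\sqrt x\sum_\ell b_\ell\psi_\ell(x),\qquad Z(x)=\sqrt x\sum_\ell(\ell^2-\tfrac14)b_\ell\psi_\ell(x).
\]
Bessel's equation gives $Y''+Y=Z/x^2$. By orthonormality, $\int_0^\infty Y^2x^{-2}dx=1$ and $\int_0^\infty Z^2x^{-2}dx\ll K^4$. The identity
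\[
(\sqrt x\,J_\ell)'=\sqrt x\Bigl(\bigl(\tfrac12+\tfrac1{4\ell}\bigr)J_{\ell-1}-\bigl(\tfrac12-\tfrac1{4\ell}\bigr)J_{\ell+1}\Bigr)
\]
and orthonormality in even order give $\int_0^\infty Y'^2x^{-2}dx\ll1$. The energy $\mathcal E=Y^2+Y'^2$ has derivative $2Y'Z/x^2$, so
\[
\int_0^\infty\mathcal E(x)\frac{dx}{x^2}\ll1,\qquad\int_0^\infty|\mathcal E'(x)|\,dx\ll K^2.
\]
As $\mathcal E(0^+)=0$, we have $Y(x)^2\ll K^2$. Maximizing over $(b_\ell)$ proves \eqref{eq:point}.

In the variable $u=1/x$, the points $X/c$ are spaced by $1/X$. On each interval $c/X\le u\le(c+1)/X$, bound the value of $\mathcal E$ at the left endpoint by its mean plus its total variation. Summing over $c$ gives
\[
\sum_{c\ge1}\frac1c\Bigl(\sum_\ell b_\ell\psi_\ell(X/c)\Bigr)^2=\frac1X\sum_{c\ge1}Y(X/c)^2\ll\frac{X+K^2}X.
\]
This is the dual form of \eqref{eq:sieve}.
\end{proof}

\subsection{The averaged kernel}

Fix a smooth function $W\ge0$ with compact support in $(1,2)$. Implied constants may depend on $W$. Define
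\[
B(x,y)=\sum_\ell W(\ell/K)J_\ell(x)J_\ell(y),\qquad
\Omega(\xi)=\frac1{2\pi}\int_0^1\frac{W(\xi s)}{\sqrt{1-s^2}}\,ds.
\]
The function $\Omega$ is continuous and nonnegative, vanishes for $\xi\le1$, and satisfies
\begin{equation}\label{eq:omega}
\int_0^\infty\Omega(\xi)\frac{d\xi}\xi=\frac14\int_0^\infty W(t)\frac{dt}t.
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel $B$ has the following properties.
\begin{enumerate}
\item For $x,y\ge K/2$, we have $B(x,y)\ll\bigl(1+K^3|x^{-2}-y^{-2}|\bigr)^{-2}$.
\item As $K\to\infty$, we have $B(K\xi,K\xi)\to\Omega(\xi)$, uniformly for $\xi$ in compact subsets of $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two applications of $2\nu J_\nu(x)/x=J_{\nu-1}(x)+J_{\nu+1}(x)$ give, for $\ell\ge3$,
\[
x^{-2}\psi_\ell=a_{\ell-2}\psi_{\ell-2}+b_\ell\psi_\ell+a_\ell\psi_{\ell+2},\qquad
a_\ell=\frac1{4(\ell+1)\sqrt{\ell(\ell+2)}},\quad b_\ell=\frac1{2(\ell^2-1)}.
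\]
Let $T$ be the symmetric tridiagonal matrix of this recurrence; only its entries with $\ell\asymp K$ will occur. Let $A$ be the diagonal matrix with entries $w_\ell=W(\ell/K)/(2\ell)$, and let $\Psi(x)$ be the column $(\psi_\ell(x))_\ell$. Then
\[
B(x,y)=\Psi(x)^tA\Psi(y),\qquad (x^{-2}-y^{-2})^2B(x,y)=\Psi(x)^t[T,[T,A]]\Psi(y).
\]
Put $\gamma_\ell=a_\ell(w_{\ell+2}-w_\ell)$. The double commutator is symmetric. Its entries on and above the diagonal vanish except at $(\ell,\ell)$, $(\ell,\ell+2)$ and $(\ell,\ell+4)$, where they are
\[
2(a_{\ell-2}\gamma_{\ell-2}-a_\ell\gamma_\ell),\qquad\gamma_\ell(b_\ell-b_{\ell+2}),\qquad a_\ell\gamma_{\ell+2}-a_{\ell+2}\gamma_\ell.
\]
Here $a_\ell,b_\ell\ll K^{-2}$ and $\gamma_\ell\ll K^{-4}$, and taking a first difference gains a factor $K^{-1}$ in each case. All entries are therefore $O(K^{-7})$, and they vanish unless both indices lie in $[K-6,2K+6]$. By \eqref{eq:point} and the Cauchy--Schwarz inequality, the two bilinear forms above are $O(1)$ and $O(K^{-6})$ for $x,y\ge K/2$. This proves (1).

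For (2), Neumann's addition formula gives
\[
\sum_{\ell\in1+2\Z}J_\ell(x)^2e^{i\ell\vartheta}=\tfrac12J_0\bigl(2x\sin\tfrac\vartheta2\bigr)-\tfrac12J_0\bigl(2x\cos\tfrac\vartheta2\bigr).
\]
For $\vartheta=t/x$ and $x\to\infty$, the right side tends to $\frac12J_0(t)$. By L\'evy's continuity theorem, the measures with mass $J_\ell(x)^2$ at $\ell/x$ converge weakly to $ds/(2\pi\sqrt{1-s^2})$ on $(-1,1)$. We test against the equicontinuous family $s\mapsto W(\xi s)$.
\end{proof}

\section{Kloosterman sums at square arguments}\label{sec:kloos}

\subsection{Complete moments}

Let $S(a,b;c)$ be the Kloosterman sum, and define
\[
s_c(m,n)=\frac{S(m^2,n^2;c)}{\sqrt c},\qquad
g(c)=\frac1{c^2}\sum_{m,n\bmod c}|s_c(m,n)|,\qquad
h(c)=\frac1{c^2}\sum_{m,n\bmod c}s_c(m,n)^2.
\]
The Weil bound \cite[Corollary~11.12]{IK} reads
\begin{equation}\label{eq:weil}
|s_c(m,n)|\le\tau(c)\,(m^2,n^2,c)^{1/2}.
\end{equation}
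For coprime $c_1,c_2$, twisted multiplicativity takes the form
\begin{equation}\label{eq:mult}
s_{c_1c_2}(m,n)=s_{c_1}(m,\bar c_2n)\,s_{c_2}(m,\bar c_1n),
\end{equation}
where a bar denotes the inverse to the relevant modulus. In particular, $g$ and $h$ are multiplicative.

\begin{lemma}\label{lem:moments}
The functions $g$ and $h$ satisfy the following estimates.
\begin{enumerate}
\item We have $h(p)\le1$ and $\frac14\le h(p^j)\le j+1$.
\item As $C\to\infty$, we have $\sum_{c\le C}h(c)\sim6\kappa C/\pi^2$ and $\sum_{c\le C}h(c)^2\ll C$.
\item For all sufficiently large $p$, we have $g(p)\le399/400$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_c(a)=\sum_{m\bmod c}e^{2\pi iam^2/c}$. Open the two Kloosterman sums, with summation variables $yt$ and $y$. Since $G_c(a)$ is unchanged when $a$ is multiplied by the square of a unit,
\[
c^3h(c)=\sum_{y,t\in(\Z/c\Z)^\times}G_c\bigl(y(t-1)\bigr)\,\overline{G_c\bigl(yt(t-1)\bigr)}.
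\]
Take $c=p^j$ with $j\ge1$, and define $e\in\{0,\ldots,j\}$ by $(t-1,c)=p^{j-e}$.

If $p$ is odd, the summand is $p^{2j-e}(\frac tp)^e$. After summing over $t$ and dividing by $p^{2j}$, the value $e=0$ contributes $1$, and each $e$ with $0<e<j$ contributes $1-1/p$. The value $e=j$ contributes $1-2/p$ for even $j$ and $-1/p$ for odd $j$. Hence
\[
h(p^j)=(1-1/p)^2\bigl(j+\ind_{\{j\text{ even}\}}\bigr).
\]
For $p=2$ and odd $a$, we use $G_2(a)=0$ and $G_{2^e}(a)=(1+i^a)(\frac2a)^e2^{e/2}$ for $e\ge2$. The average of the summand over $y$ is $2^{2j}$ for $e=0$, is zero for $e=1$, and is $2^{2j-e+1}(\frac2t)^e\ind_{\{t\equiv1\ (4)\}}$ for $e\ge2$. There are $2^{e-1}$ values of $t$ for each $1\le e<j$. Thus
\[
h(2)=h(4)=h(8)=\tfrac12,\qquad h(2^j)=\tfrac12\bigl(j-3+(-1)^j\bigr)\quad(j\ge4).
\]
This proves (1). Summing the series, we find for every $p$, including $p=2$, that
\[
\Bigl(1-\frac1p\Bigr)\sum_{j\ge0}\frac{h(p^j)}{p^j}=\Bigl(1-\frac1{p^2}\Bigr)\Bigl(1+\frac{p-1}{p(p+1)^2}\Bigr).
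\]
Write $h=1*h_0$. Then $h_0(p)\ll1/p$ and $h_0(p^j)\ll j$, so $\sum_d|h_0(d)|/d$ converges. Consequently $h$ has mean value $\sum_dh_0(d)/d=\kappa/\zeta(2)$. Also, $h(c)\le\tau(b)$ when $b$ is the squarefull part of $c$, and $\sum\tau(b)^2/b$ converges over squarefull $b$. This proves (2).

Katz's theorem \cite[Example~13.6]{Katz} states that the numbers $S(a,1;p)/\sqrt p$, $a\in\mathbb F_p^\times$, become equidistributed in $[-2,2]$ for the measure $\frac1{2\pi}\sqrt{4-t^2}\,dt$ as $p\to\infty$. The set where $\bigl||t|-1\bigr|\le\frac1{10}$ has measure at most $0.4/\pi<0.13$. For $p\nmid mn$, we have $s_p(m,n)=S((mn)^2,1;p)/\sqrt p$, and $(mn)^2$ is uniformly distributed over half of $\mathbb F_p^\times$. For large $p$, it follows that $\bigl||s_p(m,n)|-1\bigr|>\frac1{10}$ for at least half of all pairs modulo $p$. Therefore
\[
2-2g(p)\ge h(p)-2g(p)+1=\frac1{p^2}\sum_{m,n\bmod p}\bigl(|s_p(m,n)|-1\bigr)^2\ge\frac1{200}.\qedhere
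\]
\end{proof}

\subsection{Typical moduli}

Fix $0<\delta<1$. Write $c=c^\flat c^\sharp$, where $c^\flat$ is the largest divisor of $c$ composed of primes $p\le K^\delta$.

\begin{definition}
An integer $c\in[\delta K,8\pi K]$ is \emph{typical} if its squarefull part is at most $1/\delta$, if $c^\flat\le K^{1/4}$, and if $\omega(c)\ge\frac12\log\log K$.
\end{definition}

In part (3) below, the saving comes from absolute values alone, one prime factor at a time. This device goes back to Hooley \cite{Hooley} and was developed for Kloosterman sums by Fouvry and Michel \cite{FM}.

\begin{lemma}\label{lem:typical}
Let $K\to\infty$ with $\delta$ fixed.
\begin{enumerate}
\item For $K\ge K_0(\delta)$, the sum of $h(c)$ over the integers $c\le8\pi K$ that are not typical is $O(\delta^{1/4}K)$, with an absolute implied constant.
\item Along any sequence of typical $c$, the probability measures on $(\R/\Z)^2$ with mass $s_c(m,n)^2/(c^2h(c))$ at $(m/c,n/c)$ converge weakly to Lebesgue measure.
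\item For fixed $\Delta\ge1$, uniformly over typical $c,c'$ with $0<|c-c'|\le\Delta$,
\[
\sum_{1\le m,n\le K}|s_c(m,n)s_{c'}(m,n)|=o(K^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions on the size and the squarefull part exclude $O(\delta^{1/2}K)$ integers. Since
\[
\sum_{c\le8\pi K}\log c^\flat\ll K\sum_{p\le K^\delta}\frac{\log p}{p-1}\ll\delta K\log K,
\]
the condition on $c^\flat$ excludes $O(\delta K)$ integers. The last condition excludes $o(K)$ integers, by the Hardy--Ramanujan theorem. Now apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:moments}(2).

(2) For typical $c$, the bound \eqref{eq:weil} gives
\begin{equation}\label{eq:weil2}
s_c(m,n)\ll_{\delta,\varepsilon}K^\varepsilon(m,n,c)^{1/2}.
\end{equation}
The mean of $(m,n,c)^2$ modulo $c$ is at most $\tau(c)$, so the mean of $s_c^4$ is at most $K^{o(1)}$. Let $F(a,b)$ be the mean of $s_c(m,n)^2e^{2\pi i(am+bn)/c}$. For each unit $t$ we have $s_c(tm,\bar tn)=s_c(m,n)$, and hence $F(ta,\bar tb)=F(a,b)$. A fixed $(a,b)\in\Z^2\setminus\{0\}$ has an orbit of size $K^{1-o(1)}$ modulo $c$. Parseval's identity then gives $|F(a,b)|\le K^{-1/2+o(1)}$. Since $h(c)\ge4^{-\omega(c)}=K^{-o(1)}$, Weyl's criterion applies.

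(3) By \eqref{eq:weil2}, the pairs with $(m,n,cc')>K^\delta$ contribute at most
\[
K^{o(1)}\sum_{d\mid cc',\ d>K^\delta}d\,(K/d)^2\le K^{2-\delta+o(1)}.
\]
For the other pairs, no prime factor of $c^\sharp c'^\sharp$ divides both $m$ and $n$. Each of $c^\sharp$ and $c'^\sharp$ has at most $2/\delta$ prime factors, counted with multiplicity. By \eqref{eq:weil} and \eqref{eq:mult},
\[
|s_c(m,n)s_{c'}(m,n)|\ll_\delta\bigl|s_{c^\flat}(m,\overline{c^\sharp}n)\,s_{c'^\flat}(m,\overline{c'^\sharp}n)\bigr|.
\]
The right side has period $c^\flat c'^\flat\le K^{1/2}$ in each variable. Its sum over $m,n\le K$ is therefore at most $4K^2$ times its mean, and this mean factors over primes by the Chinese remainder theorem.

Consider first the primes that divide $(c,c')$, divide the squarefull part of $c$ or $c'$, or are too small for Lemma~\ref{lem:moments}(3). Their prime powers in $c$ and $c'$ are bounded in terms of $\delta$ and $\Delta$, so together they contribute $O_{\delta,\Delta}(1)$. Every other prime $p\mid c^\flat c'^\flat$ contributes $g(p)\le399/400$. There are at least $\frac12\log\log K-O_{\delta,\Delta}(1)$ such primes, and the mean tends to zero.
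\end{proof}

\section{Applications to symmetric square \texorpdfstring{$L$}{L}-values}\label{sec:app}

\subsection{The Gram matrix}

Give $\R^{H_k}$ the inner product
\[
(u,v)=\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\sum_{f\in H_k}\frac{u(f)v(f)}{\langle f,f\rangle},
\]
and put $v_n=(\lambda_f(n^2))_{f\in H_k}$. Deligne's bound $|\lambda_f(n)|\le\tau(n)$ \cite{Deligne} gives $\|v_n\|\le\tau(n^2)\|v_1\|$. We may therefore define
\[
\mathcal L_k:\Phi(\mathcal R_k)\longrightarrow\R^{H_k},\qquad\mathcal L_k\phi=\sum_{n\ge1}\phi(n)v_n.
\]
This map sends $t^{-r}$ to $(L(\Sym^2f,r)/\zeta(2r))_f$. By \eqref{eq:zagier},
\begin{equation}\label{eq:rank}
\rho_k(R)=\dim\mathcal L_k\bigl(\Phi(R)\bigr).
\end{equation}
The Petersson formula \cite[Proposition~14.5]{IK} states that $(v_m,v_n)=\ind_{\{m=n\}}+E_k(m,n)$, where
\[
E_k(m,n)=2\pi i^k\sum_{c\ge1}\frac{s_c(m,n)}{\sqrt c}\,J_{k-1}\Bigl(\frac{4\pi mn}c\Bigr).
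\]

Let $K<k\le2K$. For a set $\mathcal C$ of positive integers, let $E_k^{\mathcal C}(m,n)$ be the part of this sum with $c\in\mathcal C$ and $c\le8\pi mn/K$. If $x<K/2$ and $\ell\ge K$, then $|J_\ell(x)|\le(x/2)^\ell/\ell!\le(e/4)^K(2x/K)^2$. Together with $|S(a,b;c)|\le c$, this gives
\begin{equation}\label{eq:trunc}
E_k(m,n)=E_k^{\N}(m,n)+O(e^{-K/3})\qquad(m,n\le K).
\end{equation}
In particular, $\|v_1\|\ll1$, and hence $\|v_n\|\ll\tau(n^2)$. For a real array $E$, write $\|E\|_N^2=\sum_{m,n\le N}E(m,n)^2$.

\begin{lemma}\label{lem:upper}
Let $1\le N\le K$. Then
\begin{equation}\label{eq:upper}
\sum_{K<k\le2K}\|E_k\|_N^2\ll N^2,\qquad
\sum_{K<k\le2K}\ \sum_{n\le N}|E_k(n,n)|\ll_\varepsilon K^{3/2+\varepsilon}.
\end{equation}
If $\mathcal C\subseteq[1,8\pi K]$ and $\sum_{c\in\mathcal C}h(c)\le\eta K$, then
\begin{equation}\label{eq:remove}
\sum_{K<k\le2K}\|E_k^{\mathcal C}\|_N^2\ll\eta^{1/2}K^2.
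\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{eq:sieve} with $X=4\pi mn\ll K^2$. For any $\mathcal C$, it gives
\begin{equation}\label{eq:entry}
\sum_{K<k\le2K}E_k^{\mathcal C}(m,n)^2\ll\frac K{mn}\sum_{c\in\mathcal C,\ c\le8\pi mn/K}s_c(m,n)^2.
\end{equation}
For $m=n$, the right side is $O(K^\varepsilon)$, by \eqref{eq:weil} and $\sum_{c\le C}(n^2,c)\le C\tau(n^2)$. The second bound in \eqref{eq:upper} follows from \eqref{eq:trunc} and the Cauchy--Schwarz inequality.

Next divide the range into boxes $M_1/2<m\le M_1$, $M_2/2<n\le M_2$, where $M_1,M_2\ge1$ belong to $\{N,N/2,N/4,\ldots\}$. The moduli that occur in a box satisfy $c\le8\pi M_1M_2/K\le8\pi\min(M_1,M_2)$. By periodicity, the sum of $s_c^2$ over the box is $O(M_1M_2h(c))$. Thus \eqref{eq:entry} yields
\[
\sum_{K<k\le2K}\|E_k^{\mathcal C}\|_N^2\ll K\sum_{M_1,M_2}\ \sum_{c\in\mathcal C,\ c\le8\pi M_1M_2/K}h(c).
\]
The inner sum is $O(M_1M_2/K)$ by Lemma~\ref{lem:moments}(2), which proves the first bound in \eqref{eq:upper}. Under the hypothesis of \eqref{eq:remove} it is also at most $\eta K$, and hence is $O((\eta M_1M_2)^{1/2})$. Summing over the boxes proves \eqref{eq:remove}.
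\end{proof}

\subsection{The mean square}

We now make the constant in the first bound of \eqref{eq:upper} explicit. Write $W_k=W((k-1)/K)$.

\begin{proposition}\label{prop:mean}
Fix $0<\alpha\le1$ and put $N=\lfloor\alpha K\rfloor$. Then
\[
\limsup_{K\to\infty}\frac1{N^2}\sum_kW_k\|E_k\|_N^2\le6\kappa\int_0^\infty W(t)\frac{dt}t.
\]
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of typical moduli. By \eqref{eq:trunc}, \eqref{eq:remove} and Lemma~\ref{lem:typical}(1),
\[
\sum_kW_k\|E_k-E_k^{\mathcal T}\|_N^2\ll\delta^{1/8}K^2\qquad(K\ge K_0(\delta)).
\]
Since $\delta$ can be taken arbitrarily small, the triangle inequality reduces the proof to the asserted bound for $E_k^{\mathcal T}$ with $\delta$ fixed. Expanding the square gives
\begin{equation}\label{eq:expand}
\sum_kW_k\|E_k^{\mathcal T}\|_N^2=4\pi^2\sum_{m,n\le N}\ \sum_{\substack{c,c'\in\mathcal T\\c,c'\le8\pi mn/K}}
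\frac{s_c(m,n)s_{c'}(m,n)}{\sqrt{cc'}}\,B(x,x'),
\end{equation}
where $x=4\pi mn/c$ and $x'=4\pi mn/c'$. In this sum, $x/K$ and $x'/K$ lie in $[\frac12,4\pi/\delta]$, and
\[
K^3|x^{-2}-x'^{-2}|=\frac{K^3(c+c')}{(4\pi mn)^2}\,|c-c'|\gg\delta\,|c-c'|.
\]
Lemma~\ref{lem:kernel}(1) therefore gives $B(x,x')\ll_\delta(1+|c-c'|)^{-2}$. By periodicity and Lemma~\ref{lem:moments}(2), we also have
\begin{equation}\label{eq:mass}
\sum_{c\in\mathcal T}\frac1c\sum_{m,n\le N}s_c(m,n)^2\ll K^2\sum_{c\in\mathcal T}\frac{h(c)}c\ll_\delta K^2.
\end{equation}

Fix $\Delta\ge1$. By the inequality $2|ab|\le a^2+b^2$ and \eqref{eq:mass}, the terms of \eqref{eq:expand} with $|c-c'|>\Delta$ contribute $O_\delta(K^2/\Delta)$. There are $O(\Delta K)$ pairs with $0<|c-c'|\le\Delta$. Each contributes $o(K)$, by Lemma~\ref{lem:typical}(3) and $\sqrt{cc'}\ge\delta K$. As $\Delta$ is arbitrary, the terms with $c\ne c'$ contribute $o(K^2)$ in total.

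For $c=c'$, Lemma~\ref{lem:kernel}(2) and \eqref{eq:mass} allow us to replace $B(x,x)$ by $\Omega(x/K)$, with total error $o(K^2)$. The restriction $c\le8\pi mn/K$ may then be omitted, since $\Omega$ vanishes on $[0,1]$. Extend the measures of Lemma~\ref{lem:typical}(2) periodically to $\R^2$. That lemma gives
\[
\sum_{m,n\le N}s_c(m,n)^2\,\Omega\Bigl(\frac{4\pi mn}{cK}\Bigr)
=h(c)K^2\Bigl(\int_0^\alpha\!\!\int_0^\alpha\Omega\Bigl(\frac{4\pi yz}{c/K}\Bigr)dy\,dz+o(1)\Bigr).
\]
This holds along every sequence on which $c/K$ converges in $[\delta,8\pi]$, and hence uniformly for $c\in\mathcal T$. Divide by $c$ and sum. By positivity, the main term can only increase if we include all $c\in[\delta K,8\pi K]$. Lemma~\ref{lem:moments}(2) and \eqref{eq:omega} now bound the diagonal contribution by
\[
4\pi^2\cdot\frac{6\kappa}{\pi^2}\,K^2\int_0^\alpha\!\!\int_0^\alpha\!\!\int_0^\infty\Omega\Bigl(\frac{4\pi yz}\gamma\Bigr)\frac{d\gamma}\gamma\,dy\,dz+o(K^2)
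=6\kappa\alpha^2K^2\int_0^\infty W(t)\frac{dt}t+o(K^2).\qedhere
\]
\end{proof}

\subsection{Proofs of the rank bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0<\alpha<1/\pi$, put $N=\lfloor\alpha K\rfloor$, and let $K<k\le2K$. For $n\le N$, take $\phi_n$ from Lemma~\ref{lem:isolate}. Since $\sum_m\tau(m^2)m^{-2}$ converges,
\[
\|\mathcal L_k\phi_n-v_n\|\ll e^{-\theta K}.
\]
The Gram matrix $G$ of $\mathcal L_k\phi_1,\ldots,\mathcal L_k\phi_N$ thus has entries $\ind_{\{m=n\}}+E_k(m,n)+O(e^{-\theta K/2})$. By \eqref{eq:rank}, its rank is at most $\rho_k$.

We use the standard lower bound for rank in terms of two traces. For $0\le t\le1$, sum the inequality $1\ge2t\lambda-t^2\lambda^2$ over the nonzero eigenvalues $\lambda$ of $G$. This gives
\[
\rho_k\ge2t\tr G-t^2\tr G^2=(2t-t^2)N-t^2\|E_k\|_N^2+O\Bigl(1+\sum_{n\le N}|E_k(n,n)|\Bigr).
\]
Average with the weights $W_k$, where $W\ne0$. We have $\sum_kW_k\sim\frac K2\int W$, and $W$ is supported in $(1,2)$. By Proposition~\ref{prop:mean}, the average of $\|E_k\|_N^2$ is at most $(12\kappa\alpha+o(1))N$. The average of the error term is $o(K)$ by \eqref{eq:upper}. With $t=(1+12\kappa\alpha)^{-1}$, we obtain
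\[
\frac{\sum_kW_k\rho_k}{\sum_kW_k}\ge\Bigl(\frac1{\kappa+1/(12\alpha)}+o(1)\Bigr)\frac K{12}.
\]

Fix $0<\eta<1$. Let $W$ increase to the indicator function of $(1,1+\eta)$, and let $\alpha$ tend to $1/\pi$. Since $d_k\le k/12$, the mean of $\rho_k/d_k$ over $K<k\le(1+\eta)K$ has lower limit at least $(1+\eta)^{-1}(\kappa+\pi/12)^{-1}$. Dividing an initial range of weights into intervals of this form and letting $\eta\to0$ proves the first inequality of the theorem.

For the numerical bound, the factors of $\kappa$ with $p\le13$ have product less than $1.1517$. The product of the remaining factors is at most $\exp(\sum_{p\ge17}p^{-2})<\exp(0.0166)$. Hence $\kappa<1.171$ and $(\kappa+\pi/12)^{-1}>0.697$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
We first show that there is an absolute constant $c_0>0$ such that, for large $k$ and integers $j\ge0$, $N\ge1$,
\begin{equation}\label{eq:defect}
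N\ge\frac{48q^2}{j+1},\quad q^74^{-j}N^{-19/10}\le c_0
\qquad\Longrightarrow\qquad D_k(q)\le j+4\|E_k\|_N^2.
\end{equation}
It suffices to consider sets $R$ with $j<|R|\le q$. Take $\Phi'\subseteq\Phi(R)$ from Proposition~\ref{prop:tail}, and regard it as a subspace of $\R^N$ by restriction. The symmetric matrix $(E_k(m,n))_{m,n\le N}$ has at most $4\|E_k\|_N^2$ eigenvalues less than $-\frac12$. Let $U\subseteq\R^N$ be the sum of its other eigenspaces. If $\phi\in\Phi'\cap U$ and $\sum_{n\le N}\phi(n)^2=1$, then
\[
\Bigl\|\sum_{n\le N}\phi(n)v_n\Bigr\|^2\ge\frac12,\qquad
\Bigl\|\sum_{n>N}\phi(n)v_n\Bigr\|\ll q^74^{-j}\sum_{n>N}\frac{\tau(n^2)}{n^3}\ll c_0.
\]
For small $c_0$, the map $\mathcal L_k$ is therefore injective on $\Phi'\cap U$. This space has dimension at least $|R|-j-4\|E_k\|_N^2$, and \eqref{eq:defect} follows from \eqref{eq:rank}.

For (1), take $j=0$ and $N=\lfloor\sqrt k/10\rfloor$. Both hypotheses of \eqref{eq:defect} hold when $q\le k^{1/8}$ and $k$ is large. Apply \eqref{eq:trunc} with $K=k-1$. Since $8\pi N^2<K$, the truncated sums are empty, and $4\|E_k\|_N^2<1$. Thus $D_k(q)=0$.

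For (2), put
\[
j=\bigl\lceil q^{4/3}K^{-1/3}+10\log K\bigr\rceil,\qquad N=\bigl\lceil48q^{2/3}K^{1/3}\bigr\rceil.
\]
The trivial bound $D_k(q)\le q$ suffices when $q>K/1000$. Otherwise $N\le K$, and both hypotheses of \eqref{eq:defect} hold for large $K$. By \eqref{eq:upper},
\[
\frac1K\sum_{K<k\le2K}D_k(q)\ll j+\frac{N^2}K\ll q^{4/3}K^{-1/3}+\log K.\qedhere
\]
\end{proof}

\subsection{Arithmetic consequences}

For $f\in H_k$, let $e(f)$ be the dimension over $\Q$ of the span of the real numbers $\pi^{-2r}L(\Sym^2f,r)$, $r\in\mathcal R_k$.

\begin{corollary}
Let $\mathcal O_k\subseteq H_k$ contain one form from each Galois orbit. Then
\[
\liminf_{K\to\infty}\ \frac2K\sum_{16\le k\le K}\frac1{d_k}\sum_{f\in\mathcal O_k}e(f)>0.697.
\]
\end{corollary}

\begin{proof}
Cohen's forms have rational Fourier coefficients, so their span over $\Q$ has dimension $\rho_k$. If $\sum_f\xi(f)f$ belongs to this span, then $\xi(f^\sigma)=\xi(f)^\sigma$ for every automorphism $\sigma$ of $\C$. The form is thus determined by the numbers $\xi(f)$, $f\in\mathcal O_k$. By \eqref{eq:zagier}, each $\xi(f)$ lies in a fixed rational vector space of dimension $e(f)$. Hence $\rho_k\le\sum_{f\in\mathcal O_k}e(f)$, and Theorem~\ref{thm:main} applies.
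\end{proof}

\subsection{Conclusions}

The equality $\rho_k=d_k$ remains open. We also do not obtain $\rho_k\gg k$ for every $k$, because the separation of distant moduli in Proposition~\ref{prop:mean} uses the average over the weight. By the proof of Theorem~\ref{thm:main}, such a bound would follow from an estimate $\|E_k\|_N^2\ll k$ in each individual weight, with $N$ a fixed small multiple of $k$.

\end{document}
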